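\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\dcc}{d_{cc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lip}{Lip}

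\title{Besov rough paths beyond continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every step $N$ we identify the largest Besov space of rough paths on which non-trivial differential equations can be well-posed. It is the scale invariant space with regularity $1/(N+1)$ and integrability $N+1$, and its elements may be unbounded on every interval. We then determine all smooth equations whose It\^o--Lyons map extends continuously to this space: their flows have to be isometric in the directions generated by the Lie brackets of length $N+1$. For $N=1$ the space is $H^{1/2}$. On a compact Lie group the resulting solution map identifies the linear space $H^{1/2}+W^{1,1}$ with the products of a $W^{1,1}$-path and an $H^{1/2}$-path in the group.
\end{abstract}

\maketitle

\section{Introduction}

Liu, Pr\"omel and Teichmann \cite{LPT20} showed that, for $\alpha>1/p$, the $B^\alpha_{p,q}$-regularity of a continuous path in a metric space can be read off from its dyadic increments. Their main motivation was a Besov theory of Lyons' rough differential equations \cite{Lyo98},
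\begin{equation}\label{eq:rde}
  \d Y_t=\sum_{i=1}^d V_i(Y_t)\dd X^i_t .
\end{equation}
Such a theory was developed in \cite{PT16,FP18,LPT21} and completed for $\alpha>1/p$ by Friz and Seeger \cite{FS22}; see \cite{Gup26} for a weighted version. In all of these works the driver is continuous. Friz and Seeger also define the integral $\int f\dd g$ for $f,g\in B^{1/2}_{2,2}$, but they solve equations only for $\alpha>1/p$. The theory of rough paths with jumps \cite{FZ18,CF19} needs finite $p$-variation and hence bounded paths. It has remained unclear whether \eqref{eq:rde} has any meaning on a Besov space containing discontinuous paths.

In this article we answer this question. For rough paths of step $N$ there is a distinguished space $\cW_N$, given by $\alpha=1/p=1/q=1/(N+1)$. On a Besov space which is not contained in $\cW_N$, the solution map is discontinuous unless the vector fields are nilpotent of step at most $N$, in which case the solution is an explicit function of the driver. On $\cW_N$ itself the answer depends on the geometry of the equation, and we give a necessary and sufficient condition. It holds for all equations on compact Lie groups and for parallel transport, and it fails for every $N$ on $SL_2(\R)$. Thus a ball can be rolled along any planar $H^{1/2}$-curve, even one which is unbounded on every time interval, while a hyperbolic plane cannot be rolled in a stable way.

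The reason for the dichotomy is the following. At the critical exponent a path can run along an arbitrarily long curve and back at arbitrarily small cost in norm. Such an excursion does not affect the solution by itself, but it conjugates the effect of any small loop performed at its far end. Stability therefore requires that the Lie brackets produced by small loops stay bounded under all flows of the equation. Conversely, if they do, they define a bi-invariant distance on the group of flows. In this distance errors are never amplified, and the dyadic norm of \cite{LPT20} controls their sum.

Several ideas come from elsewhere. Averaging Riemann sums over the end points of the interval is taken from the Besov sewing lemma of \cite{FS22}. The construction of flows from approximate flows goes back to \cite{Dav08,FLM08,Bai15}, and the use of small loops to create a drift is classical, see \cite{FO09}. Lemma~\ref{lem:loop} is a higher order form of the non-abelian Stokes estimate. The last section uses the variational Coulomb gauge of H\'elein \cite{Hel02}, in the form of \cite{Sch10}.

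\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:main} contains the definitions, the main results and examples. Two facts about critical Besov spaces are proven in Section~\ref{sec:dyadic}. The flow is constructed in Section~\ref{sec:flow}, and Section~\ref{sec:necessity} shows that neither the condition on the equation nor the space can be improved. Compact groups are treated in Section~\ref{sec:groups}.

\section{Main results and function spaces}\label{sec:main}

Fix integers $d,N\ge1$ and put
\[
  r:=N+1 .
\]
Let $G=G^N(\R^d)$ be the free nilpotent group of step $N$, with Carnot--Carath\'eodory norm $\|\cdot\|$ and metric $\dcc(g,h)=\|g^{-1}h\|$. We use the following facts from \cite[Chapter~7]{FV10}. Every $g\in G$ is the step-$N$ signature of a Lipschitz path in $\R^d$. The infimum of the lengths of such paths is attained and equals $\|g\|$. Up to left translation, the Lipschitz paths in $G$ are the lifts of Lipschitz paths in $\R^d$, and lifting preserves length.

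For a measurable path $\X\colon[0,1]\to G$ write $\X_{s,t}:=\X_s^{-1}\X_t$. Let $\Delta:=\{(s,t):0\le s<t\le1\}$ and $\Delta_\delta:=\{(s,t)\in\Delta:t-s\le\delta\}$, and let $\nu$ be the measure $(t-s)^{-2}\dd s\dd t$ on $\Delta$.
\begin{itemize}
\item For $\alpha\in(0,1)$ and $p,q\in[1,\infty]$, the space $B^\alpha_{p,q}([0,1];G)$ consists of all $\X$ with $\|\X_\cdot\|\in L^p$ and
\[
  \|\X\|_{\alpha,p,q}:=\bigg(\int_0^1h^{-\alpha q}\Big(\int_0^{1-h}\|\X_{t,t+h}\|^p\dd t\Big)^{q/p}\frac{\d h}{h}\bigg)^{1/q}<\infty ,
\]
with the usual modifications for infinite exponents.
\item The \emph{critical space} is $\cW_N:=B^{1/r}_{r,r}([0,1];G)$, with distance
\[
  d_{\cW}(\X,\Y):=\Big(\int_\Delta\dcc(\X_{s,t},\Y_{s,t})^r\dd\nu\Big)^{1/r}.
\]
Paths whose increments agree almost everywhere are identified. Note that $\|\X\|_{1/r,r,r}$ is the distance of $\X$ from the constant path.
\end{itemize}
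Thus $\cW_1=H^{1/2}([0,1];\R^d)$ modulo constants. The space $\cW_N$ contains all $G$-valued H\"older paths of exponent larger than $1/r$. It also contains paths which are essentially unbounded on every interval, since the scalar space $B^{1/r}_{r,r}$ does. Such paths have infinite $p$-variation for every $p$.

\begin{assumption}\label{ass}
The vector fields $V_1,\dots,V_d$ are smooth on a connected manifold $M$, and the solutions of \eqref{eq:rde} do not explode when $X$ is Lipschitz. Let $\Phi_X\colon M\to M$ map the initial value to the terminal value, and let $\cG$ be the group of all these diffeomorphisms. For every $x\in M$ the vectors $(\chi_*V_i)(x)$, with $\chi\in\cG$ and $1\le i\le d$, span $T_xM$.
\end{assumption}

The spanning condition follows from H\"ormander's bracket condition. By the orbit theorem \cite{Sus73} it always holds once $M$ is replaced by the orbit of the initial value, with its own manifold structure.

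For a word $w=w_1\dots w_k$ in the letters $1,\dots,d$ let $V_w:=[V_{w_1},[V_{w_2},\dots,V_{w_k}]]$. Define
\[
  \cV_x:=\{(\chi_*V_w)(x):\chi\in\cG,\ |w|=r\}\subset T_xM,\qquad \mathcal D_x:=\operatorname{span}\cV_x .
\]
A Lipschitz path $\X$ with first level $X$ has the classical flow $\varphi^\X_{s,t}:=\Phi_{X|_{[s,t]}}$. We regard it as an element of $L^0(\Delta;\Homeo(M))$, the space of measurable maps with convergence in measure. Here $\Homeo(M)$ carries the topology of locally uniform convergence, for which it is a Polish group, cf.~\cite{Are46}.

For each $g\in G$ choose a shortest path with signature $g$ and denote its flow by $\Phi[g]$. With $t^k_i:=s+i2^{-k}(t-s)$, the \emph{dyadic products} of $\X$ are
\begin{equation}\label{eq:product}
  \varphi^k_{s,t}:=\Phi[\X_{t^k_{2^k-1},t^k_{2^k}}]\circ\dots\circ\Phi[\X_{t^k_0,t^k_1}] .
\end{equation}
The main result is the next theorem.

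\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} the following statements are equivalent.
\begin{enumerate}
\item[(a)] The map $\X\mapsto\varphi^\X$ extends from Lipschitz paths to a continuous map
\[
  \cW_N\to L^0(\Delta;\Homeo(M)).
\]
\item[(b)] If $\X^n$ are Lipschitz and $\|\X^n\|_{1/r,r,r}\to0$, then $\varphi^{\X^n}\to\mathrm{id}$ in measure.
\item[(c)] The set $\cV_x$ is bounded for one point $x\in M$.
\item[(d)] The distribution $\mathcal D$ carries a smooth $\cG$-invariant Euclidean structure in which the vector fields $V_w$, $|w|=r$, are bounded.
\end{enumerate}
In this case the extension is unique. For each $\X\in\cW_N$ there is a measurable path $\Psi\colon[0,1]\to\Homeo(M)$ such that
\[
  \varphi^\X_{s,t}=\lim_{k\to\infty}\varphi^k_{s,t}=\Psi_t\circ\Psi_s^{-1}\qquad\text{for almost every }(s,t)\in\Delta .
\]
\end{theorem}

\begin{remark}
The solutions are the paths $Y_t=\Psi_t(y)$, so an initial value can be prescribed at almost every time. Proposition~\ref{prop:unique} characterizes $\Psi$ by a local expansion, without reference to approximations. For H\"older rough paths, \eqref{eq:product} is the geodesic approximation of \cite[Chapter~10]{FV10}, so the solution agrees with that of Lyons. In contrast to the case $\alpha>1/p$ of \cite{FS22}, the solution map is in general not uniformly continuous on any ball around the constant path, see Remark~\ref{rmk:uniform}.
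\end{remark}

\begin{corollary}\label{cor:killing}
Suppose in addition that $M$ is compact and that the brackets of length at least $r$ span the tangent space at one point. Then \eqref{eq:rde} is well-posed on $\cW_N$, in the sense of (a), if and only if $V_1,\dots,V_d$ are Killing fields of some Riemannian metric.
\end{corollary}

The second result shows that $\cW_N$ is the largest space in the Besov scale for which such a theorem is possible.

\begin{theorem}\label{thm:maximal}
Let $\alpha\in(0,1)$, $p,q\in[1,\infty]$ and $\alpha_*:=\max(1/p,1/r)$.
\begin{enumerate}
\item[(i)] If $\alpha>\alpha_*$, or if $\alpha=\alpha_*$ and $q\le r$, then $B^\alpha_{p,q}([0,1];G)\subset\cW_N$.
\item[(ii)] In all other cases, let Assumption~\ref{ass} hold and suppose that $V_w\not\equiv0$ for some word of length $r$. Then there are Lipschitz paths $\X^n$ with $\|\X^n\|_{\alpha,p,q}\to0$ whose flows do not converge to the identity in measure.
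\end{enumerate}
\end{theorem}

\begin{remark}
If all brackets of length $r$ vanish, then $\varphi^\X_{s,t}=\Phi[\X_{s,t}]$ by Lemma~\ref{lem:loop}, and no regularity is needed. On the spaces in (i), condition (c) yields solutions for all drivers. We do not claim that it is necessary on spaces strictly smaller than $\cW_N$; for $\alpha>\alpha_*$ it is not, by \cite{FS22}.
\end{remark}

Finally we describe the solutions for $N=1$ on a closed connected subgroup $K\subset U(n)$ with Lie algebra $\fk$. For functions $F,F'$ on $\Delta$ we write
\[
  F\approx F'\quad\text{if}\quad\lim_{\delta\to0}\delta^{-2}\int_{\Delta_\delta}|F-F'|\dd s\dd t=0 .
\]
A measurable path $Y\colon[0,1]\to K$ is called a \emph{development} of $X\colon[0,1]\to\fk$ if
\[
  Y_t-Y_s\approx Y_s(X_t-X_s).
\]
Let $\cA:=H^{1/2}+W^{1,1}$ on $[0,1]$.

\begin{theorem}\label{thm:group}
Every $\fk$-valued path $X\in\cA$ has a development. Developing is a bijection from these paths, modulo additive constants, onto
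\[
  \{ZP:Z\in W^{1,1}([0,1];K),\ P\in H^{1/2}([0,1];K)\},
\]
modulo constant left factors. If $X\in H^{1/2}$, then $y\mapsto yY_s^{-1}Y_t$ is the flow of $\d Y=Y\dd X$ given by Theorem~\ref{thm:main}.
\end{theorem}

\begin{remark}
The space $H^{1/2}+W^{1,1}$ was introduced by Bourgain, Brezis and Mironescu \cite{BBM04} for the phases of circle-valued maps of two variables. Theorem~\ref{thm:group} shows that for non-abelian groups it is the natural space of phases already in one variable.
\end{remark}

\subsection{Examples}

\emph{Linear equations.} Let $V_i$ be the left-invariant fields given by generators $A_i$ of the Lie algebra of a connected Lie group $H$. Then $\cG$ consists of the right translations, and (c) says that the orbits $\Ad(H)A_w$, $|w|=r$, are bounded. This holds for all $N$ if $H$ is compact, and for no $N$ if $H=SL_2(\R)$. For nilpotent $H$ it holds exactly when the step is at most $N+1$. So for $d\ge2$ the signature extends continuously to $\cW_N$ up to level $N+1$ and no further. Nevertheless all unitary developments extend, which are the functions used in \cite{CL16} to define characteristic functions.

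\emph{Parallel transport.} Let $V_i$ be the horizontal lifts of the coordinate fields for a connection on $\R^d\times K$. The fields $V_w$, $|w|=r$, are vertical and are given by the covariant derivatives of order $N-1$ of the curvature. The flows act isometrically on the fibres, so (c) holds on every orbit if these derivatives are bounded. In particular, bounded curvature suffices for parallel transport along all $H^{1/2}$-curves. This includes the boundary values of every conformal map from the disc onto a domain of finite area.

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the quantities being varied. Integrals over subsets of $\Delta$ are taken with respect to Lebesgue measure unless $\nu$ is indicated. For vector-valued paths, $a_{s,t}:=a_t-a_s$. Matrices carry the Hilbert--Schmidt norm. We fix a complete Riemannian metric on $M$, with distance $\dist$.

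\section{Dyadic sums in critical Besov spaces}\label{sec:dyadic}

For measurable $F\colon\Delta\to[0,\infty]$ set
\[
  S_kF(s,t):=\sum_{i=0}^{2^k-1}F(t^k_i,t^k_{i+1}).
\]
If $F(s,t)=\|\X_{s,t}\|^r$, then $\sum_kS_kF(s,t)$ is the $r$-th power of the dyadic norm of \cite{LPT20} on $[s,t]$, at the critical exponent. It cannot be controlled on a given interval, but it can be on average.

\begin{lemma}\label{lem:average}
For $\delta\in(0,1]$ and $k\ge0$,
\[
  \int_{\Delta_\delta}S_kF\le4^k\int_{\Delta_{\delta2^{-k}}}F
  \qquad\text{and}\qquad
  \int_{\Delta_\delta}\sum_{k\ge0}S_kF\le\frac43\,\delta^2\int_{\Delta_\delta}F\dd\nu .
\]
\end{lemma}

\begin{proof}
Each of the $2^k$ linear maps $(s,t)\mapsto(t^k_i,t^k_{i+1})$ has determinant $2^{-k}$ and sends $\Delta_\delta$ into $\Delta_{\delta2^{-k}}$. This gives the first bound. The second follows because the sum of $4^k$ over all $k$ with $t-s\le\delta2^{-k}$ is at most $\frac43\delta^2(t-s)^{-2}$.
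\end{proof}

The same linear maps show that a property which holds almost everywhere on $\Delta$ holds, for almost every $(s,t)$, at all the pairs $(t^k_i,t^k_{i+1})$.

\begin{lemma}\label{lem:density}
Lipschitz paths are dense in $\cW_N$.
\end{lemma}

\begin{proof}
Let $\X\in\cW_N$ and $\varepsilon_n:=\int_{\Delta_{2/n}}\|\X_{s,t}\|^r\dd\nu$, so that $\varepsilon_n\to0$. Choose points $t_j\in I_j:=[\frac{j-1}n,\frac jn]$, $1\le j\le n$, independently and uniformly. Put $b_j:=\dcc(\X_{t_j},\X_{t_{j+1}})$ for $1\le j<n$, and $b_j:=0$ otherwise. The expectation of
\[
  \sum_jb_j^r+n\sum_j\int_{I_j}\dcc(\X_{t_j},\X_t)^r\dd t
\]
is $\lesssim\varepsilon_n$, and we fix points for which this bound holds. Let $\X^n$ take the value $\X_{t_j}$ at the midpoint of $I_j$, follow a geodesic at constant speed between consecutive midpoints, and be constant on the two remaining intervals. Then $\theta_n(t):=\dcc(\X^n_t,\X_t)$ satisfies $n\int\theta_n^r\lesssim\varepsilon_n$.

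If $s\in I_j$ and $t-s\le1/n$, then $\|\X^n_{s,t}\|\le n(t-s)(b_{j-1}+b_j+b_{j+1})$. Hence $\int_{\Delta_{1/n}}\|\X^n_{s,t}\|^r\dd\nu\lesssim\varepsilon_n$. Moreover,
\[
  \int_{\Delta\setminus\Delta_{1/n}}\big|\|\X^n_{s,t}\|-\|\X_{s,t}\|\big|^r\dd\nu
  \le\int_{\Delta\setminus\Delta_{1/n}}(\theta_n(s)+\theta_n(t))^r\dd\nu\lesssim\varepsilon_n .
\]
So $\|\X^n_{s,t}\|\to\|\X_{s,t}\|$ in $L^r(\nu)$. Along a subsequence $\theta_n\to0$ almost everywhere, and thus $\X^n_{s,t}\to\X_{s,t}$ almost everywhere. Since $\dcc(\X^n_{s,t},\X_{s,t})\le\|\X^n_{s,t}\|+\|\X_{s,t}\|$, dominated convergence with $L^r$-convergent majorants gives $d_\cW(\X^n,\X)\to0$ along this subsequence.
\end{proof}

\section{Construction of the flow}\label{sec:flow}

Assumption~\ref{ass} is in force in this section and the next. Let $\hat\cV_x$ be the closed convex hull of $\{0\}\cup\cV_x\cup(-\cV_x)$. By definition,
\begin{equation}\label{eq:invariance}
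  \d\chi(x)\,\hat\cV_x=\hat\cV_{\chi(x)},\qquad\chi\in\cG .
\end{equation}

\subsection{An invariant distance}

\begin{lemma}\label{lem:section}
Every $x\in M$ has a neighbourhood $U$ and maps $g_y\in\cG$, $y\in U$, such that $g_x=\mathrm{id}$, $g_y(x)=y$ and $(y,z)\mapsto g_y(z)$ is smooth. The group $\cG$ acts transitively. Conditions (c) and (d) are equivalent, and they imply that $\hat\cV_y$ is bounded uniformly for $y$ in compact sets.
\end{lemma}

\begin{proof}
Choose fields $W_1,\dots,W_m$ of the form $\chi_*V_i$ whose values at $x$ are a basis of $T_xM$. Their flows belong to $\cG$. The map $u\mapsto e^{u_1W_1}\circ\dots\circ e^{u_mW_m}(x)$ is a local diffeomorphism at $0$, and inverting it gives $g_y$. Hence the orbits of $\cG$ are open, so there is only one.

By \eqref{eq:invariance} we have $\hat\cV_y=\d g_y(x)\hat\cV_x$. So $\mathcal D$ is a smooth subbundle, and boundedness at one point implies local boundedness everywhere. If (c) holds, then $\hat\cV_y$ is a symmetric convex body in $\mathcal D_y$. Take its John ellipsoid as the unit ball of an inner product on $\mathcal D_y$. John ellipsoids are preserved by linear isomorphisms, so this Euclidean structure is invariant and smooth. By John's theorem the elements of $\hat\cV_y$ have norm at most $\sqrt m$. This proves (d), and the converse is immediate.
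\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:killing}, assuming Theorem~\ref{thm:main}]
The subbundle $\mathcal D$ is invariant under the flow of each $V_i$, so its sections are stable under $[V_i,\cdot\,]$. It therefore contains all brackets of length at least $r$, and $\mathcal D=TM$. On a compact manifold, (d) now says that the $V_i$ are Killing fields.
\end{proof}

Suppose that (c) holds. Call a Lipschitz curve $c\colon[0,T]\to M$ \emph{admissible} if $\dot c(t)\in\hat\cV_{c(t)}$ almost everywhere. Let $D(x,y)\in[0,\infty]$ be the infimum of the durations $T$ of admissible curves from $x$ to $y$. This function is symmetric, satisfies the triangle inequality and is $\cG$-invariant. Let $\Gamma\supset\cG$ be the group of homeomorphisms preserving $D$, and put
\[
  \rho(\psi,\chi):=\sup_{x\in M}D(\psi(x),\chi(x))\in[0,\infty],\qquad\psi,\chi\in\Gamma .
\]
Then $\rho$ is invariant under left and right translations, and hence under inversion. In particular,
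\begin{equation}\label{eq:telescope}
  \rho(\psi_m\circ\dots\circ\psi_1,\chi_m\circ\dots\circ\chi_1)\le\sum_{i=1}^m\rho(\psi_i,\chi_i).
\end{equation}

\begin{lemma}\label{lem:distance}
Suppose that (c) holds.
\begin{enumerate}
\item[(i)] For each compact $C\subset M$ there is $L>0$ such that $\dist(x,y)\le L\,D(x,y)$ whenever $x\in C$ and $D(x,y)<1/L$.
\item[(ii)] There is $\delta_0>0$ such that $\mathcal N(C):=\{y:D(x,y)<\delta_0\text{ for some }x\in C\}$ is relatively compact for every compact $C$.
\item[(iii)] If $\psi_k\in\Gamma$ and $\sum_k\rho(\psi_k,\psi_{k+1})<\infty$, then $\psi_k$ converges locally uniformly to some $\psi\in\Gamma$, and $\rho(\psi,\psi_k)\le\sum_{l\ge k}\rho(\psi_l,\psi_{l+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L$ bound $\hat\cV$ on the closed $1$-neighbourhood of $C$. An admissible curve starting in $C$ cannot leave this neighbourhood before time $1/L$.

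(ii) By (i), some ball $B_D(x_0,\delta_0)$ is relatively compact. By transitivity, so is every ball $B_D(x,\delta_0)$. For $y$ in a small compact neighbourhood of $x$, the balls $B_D(y,\delta_0)=g_y(B_D(x,\delta_0))$ lie in a single compact set. Finitely many such neighbourhoods cover $C$.

(iii) Choose $k_0$ such that the tail of the series from $k_0$ on is less than $\delta_0$. For compact $C$ and $k\ge k_0$ we have $\psi_k(C)\subset\mathcal N(\psi_{k_0}(C))$. By (i) and (ii), $\psi_k$ converges uniformly on $C$ to a continuous map $\psi$.

Given $x$ and $k\ge k_0$, concatenate almost optimal admissible curves from $\psi_l(x)$ to $\psi_{l+1}(x)$, for all $l\ge k$. The resulting curve stays in a compact set, so it is Lipschitz and ends at $\psi(x)$. This proves the bound for $k\ge k_0$, and the triangle inequality gives it for all $k$. It follows that $\psi$ preserves $D$. The same argument applies to $\psi_k^{-1}$, whose limit is an inverse of $\psi$.
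\end{proof}

\subsection{The effect of a loop}

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item[(i)] Suppose that (c) holds. If two Lipschitz paths $X,X'$ of lengths $\ell,\ell'$ have the same step-$N$ signature, then
\[
  \rho(\Phi_X,\Phi_{X'})\lesssim(\ell+\ell')^r,
\]
with a constant depending only on $d$ and $N$.
\item[(ii)] Whether or not (c) holds, for every word $w$ of length $r$ there is a Lipschitz path $\beta$ with trivial step-$N$ signature such that, in charts and locally uniformly in $y$,
\[
  \Phi_{a\beta}(y)=y+a^rV_w(y)+O(a^{r+1})\qquad\text{as }a\downarrow0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\colon[0,1]\to\R^d$ be Lipschitz, with length $\ell$ and trivial step-$N$ signature. Let $\Phi^\lambda_t$ be the flow of $\lambda X$ on $[0,t]$, and put $c(\lambda):=\Phi^\lambda_1(x)$. Variation of constants and the definition of the Lie bracket give
\begin{align*}
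  \dot c(\lambda)&=\d\Phi^\lambda_1(x)\sum_i\int_0^1\big((\Phi^\lambda_t)^*V_i\big)(x)\dd X^i_t,\\
  (\Phi^\lambda_t)^*W&=W+\lambda\sum_j\int_0^t(\Phi^\lambda_u)^*[V_j,W]\dd X^j_u
\end{align*}
for every smooth vector field $W$. Insert the second identity $N$ times into the first. The terms which contain no pull-back are multiples of iterated integrals of $X$ of order at most $N$, so they vanish. What remains is
\begin{equation}\label{eq:stokes}
  \dot c(\lambda)=\lambda^N\sum_{|v|=r}\ \int_{0<t_1<\dots<t_r<1}\d\Phi^\lambda_1(x)\big((\Phi^\lambda_{t_1})^*V_v\big)(x)\dd X^{v_1}_{t_1}\cdots\d X^{v_r}_{t_r}.
\end{equation}

(i) The integrand in \eqref{eq:stokes} belongs to $\cV_{c(\lambda)}$, and the total mass of the integrators is at most $(\sqrt d\,\ell)^r/r!$. After a linear change of time $c$ is admissible. Hence $D(x,\Phi_X(x))\le(\sqrt d\,\ell)^r/r!$ for all $x$. Apply this to $X$ followed by the reversal of $X'$.

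(ii) Let $e_w$ be the bracket of the basis vectors of $\R^d$ which corresponds to $w$. Choose $\beta$ with step-$r$ signature $\exp(e_w)$, and let $S^v(\beta)$ denote its iterated integrals. By \eqref{eq:stokes},
\[
  \dot c(\lambda)=\lambda^N\sum_{|v|=r}S^v(\beta)V_v(x)+O(\lambda^r).
\]
The Dynkin--Specht--Wever theorem \cite[Theorem~1.4]{Reu93} says that bracketing the words of a homogeneous Lie polynomial of degree $r$ multiplies it by $r$. So the sum equals $rV_w(x)$, and it remains to integrate over $\lambda\in[0,a]$.
\end{proof}

\subsection{Convergence of the dyadic products}

\begin{proposition}\label{prop:construction}
Condition (c) implies (a) and the last two sentences of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
\textit{Step~1: Construction.} Let $\X\in\cW_N$, $F(s,t):=\|\X_{s,t}\|^r$ and $R_k:=\sum_{l\ge k}S_lF$. By Lemma~\ref{lem:average}, $R_0<\infty$ almost everywhere. Fix a pair $(s,t)$ at which $R_0$ is finite.

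Passing from level $k$ to level $k+1$ replaces each shortest path by two consecutive ones with the same total signature. Lemma~\ref{lem:loop} and \eqref{eq:telescope} give $\rho(\varphi^k_{s,t},\varphi^{k+1}_{s,t})\lesssim S_kF+S_{k+1}F$. By Lemma~\ref{lem:distance} the products converge to some $\varphi^\X_{s,t}\in\Gamma$, and
\begin{equation}\label{eq:tail}
  \rho(\varphi^\X_{s,t},\varphi^k_{s,t})\lesssim R_k(s,t).
\end{equation}
A different choice of shortest paths changes $\varphi^k_{s,t}$ by $\lesssim S_kF$, so it does not affect the limit. If $\X$ is Lipschitz, the $\rho$-distance between $\varphi^k_{s,t}$ and the classical flow is $\lesssim2^k(2^{-k}\Lip\X)^r\to0$. So the two definitions of $\varphi^\X$ agree.

\smallskip
\noindent\textit{Step~2: Stability.} Let $d_\cW(\X^n,\X)\to0$ and $F_n(s,t):=\dcc(\X_{s,t},\X^n_{s,t})^r$. By Lemma~\ref{lem:average}, $E_n:=\sum_lS_lF_n\to0$ in $L^1(\Delta)$. Pass to a subsequence along which $E_n\to0$ almost everywhere. Fix $(s,t)$ with $E_n\to0$ and $R_0<\infty$, and omit it from the notation. We claim that $\varphi^{\X^n}\to\varphi^\X$ locally uniformly.

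For an interval $[u,v]$ of level $k$, take the chosen path for $\X_{u,v}$ and follow it by a shortest path with signature $\X_{u,v}^{-1}\X^n_{u,v}$. The concatenation has signature $\X^n_{u,v}$ and length $F(u,v)^{1/r}+F_n(u,v)^{1/r}$. Let $\psi^{k,n}$ be the composition of the flows of these $2^k$ paths. Lemma~\ref{lem:loop} and \eqref{eq:tail} for $\X^n$ give
\[
  \rho(\varphi^{\X^n},\psi^{k,n})\lesssim R_k+E_n .
\]
For fixed $k$ the added paths have lengths tending to zero. Hence $\psi^{k,n}\to\varphi^k$ locally uniformly as $n\to\infty$.

Let $C$ be compact, and let $C'$ be a compact neighbourhood of the closure of $\mathcal N(\varphi^\X(C))$. Let $L$ be the constant of Lemma~\ref{lem:distance}(i) for $C'$. For large $k$, \eqref{eq:tail} shows that $\varphi^k(C)$ lies in the interior of $C'$. Then $\psi^{k,n}(C)\subset C'$ for large $n$. Consequently, for all large $k$,
\[
  \limsup_{n\to\infty}\,\sup_{x\in C}\dist\big(\varphi^{\X^n}(x),\varphi^\X(x)\big)\lesssim L\,R_k .
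\]
Letting $k\to\infty$ proves the claim.

\smallskip
\noindent\textit{Step~3: Conclusion.} By Lemma~\ref{lem:density} and Step~2, $\varphi^\X$ is an almost everywhere limit of classical flows $\varphi^{\X^n}$, so it is measurable. Step~2 applies to every subsequence of a convergent sequence, which gives continuity for convergence in measure. Uniqueness of the extension follows from density.

Finally, set $\varphi_{t,s}:=\varphi_{s,t}^{-1}$. Choose $u$ such that $\varphi^{\X^n}_{u,t}\to\varphi^\X_{u,t}=:\Psi_t$ for almost every $t$. Passing to the limit in $\varphi^{\X^n}_{s,t}=\varphi^{\X^n}_{u,t}\circ(\varphi^{\X^n}_{u,s})^{-1}$ gives $\varphi^\X_{s,t}=\Psi_t\circ\Psi_s^{-1}$ almost everywhere.
\end{proof}

The flow has the following intrinsic description, an integrated form of Davie's notion of solution \cite{Dav08}.

\begin{proposition}\label{prop:unique}
Suppose that (c) holds, and let $\X\in\cW_N$ and $\Psi\colon[0,1]\to\Gamma$. Then $\Psi_t\circ\Psi_s^{-1}=\varphi^\X_{s,t}$ almost everywhere if and only if there is a measurable function $R\approx0$ with
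\[
  \rho\big(\Psi_t\circ\Psi_s^{-1},\Phi[\X_{s,t}]\big)\le R(s,t)\qquad\text{almost everywhere.}
\]
\end{proposition}

\begin{proof}
For $\varphi^\X$ the bound is \eqref{eq:tail} with $k=0$, and $R_0\approx0$ by Lemma~\ref{lem:average}. Conversely, \eqref{eq:telescope} gives $\rho(\Psi_t\circ\Psi_s^{-1},\varphi^k_{s,t})\le S_kR(s,t)$ almost everywhere, and $\int_\Delta S_kR\le4^k\int_{\Delta_{2^{-k}}}R\to0$. Let $k\to\infty$ along a subsequence for which $S_kR\to0$ almost everywhere.
\end{proof}

\section{Necessity results}\label{sec:necessity}

By a \emph{loop} we mean a Lipschitz path $f\colon\R\to G$ which equals $1$ outside a compact interval. Its \emph{energy}
\[
  \cE(f):=\iint_{s<t}\frac{\dcc(f_s,f_t)^r}{(t-s)^2}\dd s\dd t
\]
is finite and invariant under affine changes of time. Let $\boldsymbol\beta^a$ be the loop obtained by lifting the path $a\beta$ of Lemma~\ref{lem:loop}(ii), parametrized on $[0,1]$. Then $\Lip\boldsymbol\beta^a\lesssim a$ and $\cE(\boldsymbol\beta^a)=a^r\cE(\boldsymbol\beta^1)$.

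If $f$ is the concatenation of loops $f^j$ which live on non-overlapping intervals, then
\begin{equation}\label{eq:concat}
  \dcc(f_s,f_t)\le\sum_j\dcc(f^j_s,f^j_t),
\end{equation}
and at most two terms are non-zero. In particular $\cE(f)\le2^{r-1}\sum_j\cE(f^j)$. We also use the following consequence of Young's convolution inequality, valid for $0<\alpha<1$ and $c_j\ge0$:
\begin{equation}\label{eq:young}
  \Big\|h^{-\alpha}\sum_jc_j2^{-j\alpha}\min(1,2^jh)\Big\|_{L^q((0,\infty),\,\d h/h)}\lesssim\|(c_j)\|_{\ell^q}.
\end{equation}

\subsection{The condition on the vector fields}

The next lemma says that conjugation costs nothing.

\begin{lemma}\label{lem:excursion}
Let $f$ be a loop with flow $\psi$, and let $\chi\in\cG$ and $\eta>0$. There is a loop with flow $\chi\circ\psi\circ\chi^{-1}$ and energy at most $\cE(f)+\eta$.
\end{lemma}

\begin{proof}
Let $u_0(t):=\min(1,(2-|t|)_+)$ and $u^J(t):=J^{-1}\sum_{j=1}^Ju_0(2^jt)$. The function $u^J$ increases from $0$ to $1$, equals $1$ on $[-2^{-J},2^{-J}]$, and then decreases to $0$. We have
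\[
  \|u^J(\cdot+h)-u^J\|_{L^r}\lesssim\sum_{j=1}^JJ^{-1}2^{-j/r}\min(1,2^jh).
\]
By \eqref{eq:young}, its energy as a real-valued path satisfies $\cE(u^J)\lesssim J^{1-r}$.

Let $\gamma\colon[0,1]\to G$ be a Lipschitz path with $\gamma(0)=1$ and flow $\chi^{-1}$. Change time affinely so that $f$ lives on $[-2^{-J},2^{-J}]$, and put $\tilde f_t:=\gamma(u^J(t))f_t$. This loop runs along $\gamma$, performs $f$ and returns along $\gamma$. So its flow is $\chi\circ\psi\circ\chi^{-1}$. Distinguishing whether $s$ and $t$ lie in $[-2^{-J},2^{-J}]$, we find
\[
  \dcc(\tilde f_s,\tilde f_t)\le\Lip(\gamma)\,|u^J(t)-u^J(s)|+\dcc(f_s,f_t).
\]
Apply Minkowski's inequality and take $J$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (a)$\Rightarrow$(b) is trivial. By Lemma~\ref{lem:section} and Proposition~\ref{prop:construction}, it remains to show that (b) fails if $\cV_x$ is unbounded.

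Work in a chart around $x$, and let $g_y$ be as in Lemma~\ref{lem:section}. Choose a closed ball $B$ with centre $x$ and radius $\tau>0$ on which the operator norm of $\d g_y(x)-I$ is at most $1/2$. Pick $\xi=(\chi_*V_w)(x)\in\cV_x$ with large length $L:=|\xi|$. For $y\in B$ set
\[
  \psi_y:=(g_y\circ\chi)\circ\Phi_{a\beta}\circ(g_y\circ\chi)^{-1}.
\]
By Lemma~\ref{lem:loop}(ii),
\[
  \psi_y(y)=g_y\big(\chi\circ\Phi_{a\beta}\circ\chi^{-1}(x)\big)=y+a^r\d g_y(x)\xi+O(a^{r+1}).
\]
The error is uniform in $y\in B$, with a constant which may depend on $\chi$.

Put $a^r:=\tau/(2Ln)$, $y_0:=x$ and $y_{j+1}:=\psi_{y_j}(y_j)$. If $n$ is large, then as long as $y_j\in B$,
\[
  y_{j+1}-y_j=\frac{\tau}{2n}\Big(\frac\xi L+\theta_j\Big)\qquad\text{with }|\theta_j|\le\frac34 .
\]
Hence $y_0,\dots,y_n$ all lie in $B$, and $|y_n-x|\ge\tau/8$.

By Lemma~\ref{lem:excursion}, each $\psi_{y_j}$ is the flow of a loop of energy at most $2a^r\cE(\boldsymbol\beta^1)$. Concatenate these $n$ loops and rescale the result to live on $[1/3,2/3]$. We obtain a Lipschitz path $\X$ with
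\[
  \|\X\|_{1/r,r,r}^r\le\cE(\X)\lesssim na^r\lesssim1/L
  \qquad\text{and}\qquad
  \varphi^\X_{s,t}(x)=y_n\quad\text{for }s<\tfrac13,\ t>\tfrac23 .
\]
Since $L$ is arbitrarily large and $\tau$ is fixed, (b) fails.
\end{proof}

\begin{remark}\label{rmk:uniform}
Consider $\d Y=Y\dd X$ on $SU(2)$ with $N=1$. Let $f$ be a loop in $\mathfrak{su}(2)$ of small energy whose development ends at a non-central element $h$. Choose $\xi$ with $e^\xi h\ne he^\xi$. Let $f^J$ be $f$ rescaled to live on $[-2^{-J},2^{-J}]$. The loops $f^J$ and $f^J+u^J\xi$ have small energy, and the energy of their difference tends to zero. Their developments end at $h$ and $e^\xi he^{-\xi}$. So the solution map is not uniformly continuous on any ball around zero.
\end{remark}

\subsection{The condition on the space}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
(i) As in \cite{LPT20}, embed $G$ isometrically into a Banach space. The claim is then the classical embedding $B^\alpha_{p,q}\subset B^{1/r}_{r,r}$ for vector-valued functions on an interval, see \cite{Sim90}.

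(ii) Choose $w$ and $x$ with $V_w(x)\ne0$, and work in a chart around $x$. Fix $\tau>0$ so small that the integral curve $e^{tV_w}(x)$, $0\le t\le\tau$, stays in the chart and ends at a point $x'\ne x$. It suffices to find loops living on $[1/3,2/3]$ whose Besov norms tend to zero and whose flows send $x$ to points converging to $x'$. The parameters not covered by (i) fall into two cases.

\smallskip
\noindent\textit{Case~1: $\alpha<1/p$, or $\alpha=1/p$ and $q>r$.} Let $a:=(\tau/J)^{1/r}$, and concatenate $J$ copies $f^j$ of $\boldsymbol\beta^a$ with durations $2^{-j}$, $3\le j\le J+2$. By Lemma~\ref{lem:loop}(ii), the flow is $J$ steps of a consistent one-step scheme for $V_w$ with step size $\tau/J$. So the image of $x$ tends to $x'$ as $J\to\infty$.

The $L^p$-norm of $\dcc(f^j_\cdot,f^j_{\cdot+h})$ is $\lesssim a2^{-j/p}\min(1,2^jh)$. By \eqref{eq:concat} and \eqref{eq:young}, the Besov norm of the concatenation is
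\[
  \lesssim J^{-1/r}\big\|(2^{j(\alpha-1/p)})_{3\le j\le J+2}\big\|_{\ell^q},
\]
which tends to zero.

\smallskip
\noindent\textit{Case~2: $\alpha<1/r$, or $\alpha=1/r$ and $q>r$.} We construct loops $\X^0,\dots,\X^J$ on $[0,1]$, starting with $\X^0\equiv1$. Given $\X^{l-1}$, take a large power of two $n=n_l$, greater than those used before, and put $a=a_l:=(\tau/(Jn))^{1/r}$. On each cell $[i/n,(i+1)/n]$, the path $\X^l$ first traverses the corresponding piece of $\X^{l-1}$ at double speed. In the second half of the cell it performs a left translate of $\boldsymbol\beta^a$.

For large $n$ we have $\Lip(\X^{l-1})/n\le a$. Then $\Lip\X^l\lesssim na$ and $\sup_t\dcc(\X^l_t,\X^{l-1}_t)\lesssim a$. The moduli of continuity therefore satisfy
\[
  \omega_l(h)\le\omega_{l-1}(h)+Ca_l\min(1,n_lh),
\]
with $C$ depending only on $\beta$. By \eqref{eq:young},
\[
  \|\X^J\|_{\alpha,p,q}\lesssim J^{-1/r}\big\|(n_l^{\alpha-1/r})_{1\le l\le J}\big\|_{\ell^q}\to0\qquad\text{as }J\to\infty .
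\]
The same bound holds after rescaling $\X^J$ to live on $[1/3,2/3]$.

It remains to choose the $n_l$ so that the flow is correct. Let $y^l$ solve
\[
  \d y=\sum_iV_i(y)\dd X^{l,i}+\tau(1-l/J)V_w(y)\dd t,\qquad y_0=x .
\]
Thus $y^0_1=x'$, and $y^J_1$ is the image of $x$ under the flow of $\X^J$. Suppose that $y^{l-1}$ exists on $[0,1]$ and stays in the chart. Over one cell $[u,v]$, starting from a point $y$ near this trajectory, the equations with indices $l-1$ and $l$ both move $y$ by
\[
  \sum_iV_i(y)X^{l-1,i}_{u,v}+\frac\tau n\Big(1-\frac{l-1}J\Big)V_w(y)+o(1/n),
\]
uniformly in the cell and in $y$. For index $l$ this follows from Lemma~\ref{lem:loop}(ii), because $a^r=\tau/(Jn)$ and the interaction of the loop with the drift is $O(a/n)$. The flow of the equation with index $l-1$ is Lipschitz near its trajectory, so these errors add up to $o(1)$. Within a cell the displacement is $O(a)$. Hence $y^l$ exists for large $n_l$, and $y^l\to y^{l-1}$ uniformly as $n_l\to\infty$. Choosing $n_1,\dots,n_J$ in turn, we achieve $|y^J_1-x'|\le1/J$.
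\end{proof}

\section{Paths in compact Lie groups}\label{sec:groups}

We begin with three rules for the relation $\approx$. Note that it is preserved under multiplication by bounded functions.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(i)] If $a_{s,t}\approx0$, then $a$ is constant almost everywhere.
\item[(ii)] If $a,b\in\cA$, then $|a_{s,t}|\,|b_{s,t}|\approx0$.
\item[(iii)] If $a\in L^\infty$ and $v\in L^1$, then $\int_s^tav\approx a_s\int_s^tv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $F:=|a_{s,t}|$, Lemma~\ref{lem:average} gives $\int_\Delta F\le\int_\Delta S_kF\le4^k\int_{\Delta_{2^{-k}}}F\to0$.

(ii) It suffices to show $|a_{s,t}|^2\approx0$ for each of the two summands of $\cA$. For $a\in H^{1/2}$ use $\int_{\Delta_\delta}|a_{s,t}|^2\le\delta^2\int_{\Delta_\delta}|a_{s,t}|^2\dd\nu$. For $a\in W^{1,1}$ use $\int_{\Delta_\delta}|a_{s,t}|\le\delta^2\|\dot a\|_{L^1}$ and uniform continuity.

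(iii) The normalized integral of the difference is at most
\[
  \int_0^1|v_u|\ \delta^{-1}\!\int_{(u-\delta)_+}^u|a_u-a_s|\dd s\dd u .
\]
This tends to zero by Lebesgue's differentiation theorem and dominated convergence.
\end{proof}

We regard $[0,1]$ as an arc of the boundary of the unit disc $\mathbb D$. Every function in $H^{1/2}([0,1])$ is the restriction of the trace of a function in $H^1(\mathbb D)$, which can be taken bounded if the given function is bounded. Let $\omega$ be a $1$-form on $\mathbb D$ with $\omega\in L^2$ and $\d\omega\in L^1$. Its tangential trace is the distribution
\[
  \langle\omega_\tau,\eta\rangle:=\int_{\mathbb D}(\d\tilde\eta\wedge\omega+\tilde\eta\dd\omega),\qquad\eta\in C^\infty(\partial\mathbb D),
\]
where $\tilde\eta$ is the harmonic extension of $\eta$. For smooth forms this is the usual trace, by Stokes' theorem.

\begin{lemma}\label{lem:forms}
The trace $\omega_\tau$ has a primitive $c\in\cA$ on $[0,1]$. If $\omega$ is $L^2$-orthogonal to all exact forms, then $\omega_\tau\in L^1$. If $\omega=a\dd b$ with $a\in H^1(\mathbb D)\cap L^\infty$ and $b\in H^1(\mathbb D)$, then $c_{s,t}\approx a_sb_{s,t}$.
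\end{lemma}

\begin{proof}
Write $\omega=\d\psi+\omega_0$, with $\psi\in H^1(\mathbb D)$ and $\omega_0$ orthogonal to all exact forms. The tangential trace of $\d\psi$ is the derivative of $\psi|_{\partial\mathbb D}\in H^{1/2}$. Since $\tilde\eta$ has a harmonic conjugate, $\int\d\tilde\eta\wedge\omega_0=0$. Thus the trace of $\omega_0$ is $\eta\mapsto\int\tilde\eta\dd\omega$. By Poisson's formula this is a function whose $L^1$-norm is at most $\|\d\omega\|_{L^1}$. This proves the first two claims. It also shows that $c$ depends continuously, in $L^1$ modulo constants, on $(\omega,\d\omega)\in L^2\times L^1$.

Suppose that $a$ and $b$ are smooth up to the boundary, and put $F:=|a_{s,t}|^2+|b_{s,t}|^2$. The dyadic Riemann sums of levels $k$ and $k+1$ for $c_{s,t}=\int_s^ta\dd b$ differ by at most $S_{k+1}F$. By Lemma~\ref{lem:average},
\[
  \int_{\Delta_\delta}|c_{s,t}-a_sb_{s,t}|\le\frac43\,\delta^2\int_{\Delta_\delta}F\dd\nu .
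\]
In general, approximate $a$ and $b$ in $H^1(\mathbb D)$ by smooth functions $a^n,b^n$, with $a^n$ uniformly bounded and convergent almost everywhere. Then $a^n\dd b^n\to\omega$ in $L^2$ and $\d a^n\wedge\d b^n\to\d\omega$ in $L^1$, and the traces of $a^n,b^n$ converge in $H^{1/2}$. By Fatou's lemma the inequality persists, and its right-hand side is $o(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
\textit{Step~1: Existence.} Write $X=U+Q$ with $\fk$-valued paths $U\in H^{1/2}$ and $Q\in W^{1,1}$, and extend $U$ to $u\in H^1(\mathbb D;\fk)$. By the direct method, the functional $\int_{\mathbb D}|\d P-P\dd u|^2$ has a minimizer $P\in H^1(\mathbb D;K)$. Consider the $\fk$-valued form
\[
  A:=(\d P-P\dd u)P^{-1}.
\]
The variations $e^{\varepsilon\eta}P$, with $\eta$ smooth up to the boundary and $\fk$-valued, show that $A$ is orthogonal to all exact forms. Since $P^{-1}=P^*$, the entries of $A$ are sums of forms $a\dd b$ as in Lemma~\ref{lem:forms}. Hence $\kappa:=A_\tau$ is a $\fk$-valued $L^1$-function, and
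\[
  \int_s^t\kappa\approx P_{s,t}P_s^{-1}-P_sU_{s,t}P_s^{-1}.
\]
Here the trace of $P$ belongs to $H^{1/2}([0,1];K)$.

Let $Z\in W^{1,1}([0,1];K)$ solve $\dot Z=Z(P\dot QP^{-1}-\kappa)$, and put $Y:=ZP$. By Lemma~\ref{lem:rules}(ii) and (iii),
\begin{align*}
  Y_{s,t}&\approx Z_{s,t}P_s+Z_sP_{s,t}\\
  &\approx Z_s\Big(P_sQ_{s,t}-\Big(\int_s^t\kappa\Big)P_s\Big)+Z_s\Big(\Big(\int_s^t\kappa\Big)P_s+P_sU_{s,t}\Big)=Y_sX_{s,t}.
\end{align*}
So $Y$ is a development of $X$, and it has the stated form.

\smallskip
\noindent\textit{Step~2: Uniqueness.} If $Y$ and $\tilde Y$ are developments of $X$, unitarity gives
\[
  |Y_t\tilde Y_t^{-1}-Y_s\tilde Y_s^{-1}|=|Y_s^{-1}Y_t-\tilde Y_s^{-1}\tilde Y_t|\approx0 .
\]
By Lemma~\ref{lem:rules}(i), $Y\tilde Y^{-1}$ is constant. Likewise, two paths with a common development differ by a constant.

\smallskip
\noindent\textit{Step~3: Surjectivity.} Let $Y=ZP$ with $Z\in W^{1,1}([0,1];K)$ and $P\in H^{1/2}([0,1];K)$. Then
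\[
  Y_s^{-1}Y_{s,t}\approx P_s^{-1}Z_s^{-1}Z_{s,t}P_s+P_s^{-1}P_{s,t}.
\]
Apply Lemma~\ref{lem:rules}(iii) to the entries of the first term and Lemma~\ref{lem:forms} to those of the second. This gives a matrix-valued $X\in\cA$ with $Y_s^{-1}Y_{s,t}\approx X_{s,t}$. The component of $Y_s^{-1}Y_t-1$ orthogonal to $\fk$ is $\lesssim|Y_{s,t}|^2\lesssim|Z_{s,t}|^2+|P_{s,t}|^2\approx0$. We may therefore replace $X$ by its orthogonal projection onto $\fk$.

\smallskip
\noindent\textit{Step~4: Consistency.} Let $Y$ be a development of $X\in H^{1/2}$. By Lemma~\ref{lem:rules}(ii), $R(s,t):=|Y_s^{-1}Y_t-e^{X_{s,t}}|\approx0$. Telescoping a product of unitary matrices gives
\[
  \big|Y_s^{-1}Y_t-e^{X_{t^k_0,t^k_1}}\cdots e^{X_{t^k_{2^k-1},t^k_{2^k}}}\big|\le S_kR(s,t),
\]
and the right-hand side tends to zero in $L^1(\Delta)$ by Lemma~\ref{lem:average}. For $N=1$ shortest paths are segments, so right multiplication by this product is the map $\varphi^k_{s,t}$ of \eqref{eq:product}. Hence $\varphi^X_{s,t}(y)=yY_s^{-1}Y_t$ for almost every $(s,t)$.
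\end{proof}

\begin{thebibliography}{BBM04}

\bibitem[Are46]{Are46} R.~Arens, \emph{Topologies for homeomorphism groups}, Amer. J. Math. \textbf{68} (1946), 593--610.

\bibitem[Bai15]{Bai15} I.~Bailleul, \emph{Flows driven by rough paths}, Rev. Mat. Iberoam. \textbf{31} (2015), 901--934.

\bibitem[BBM04]{BBM04} J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{$H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg--Landau equation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{99} (2004), 1--115.

\bibitem[CF19]{CF19} I.~Chevyrev and P.~K. Friz, \emph{Canonical RDEs and general semimartingales as rough paths}, Ann. Probab. \textbf{47} (2019), 420--463.

\bibitem[CL16]{CL16} I.~Chevyrev and T.~Lyons, \emph{Characteristic functions of measures on geometric rough paths}, Ann. Probab. \textbf{44} (2016), 4049--4082.

\bibitem[Dav08]{Dav08} A.~M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008), abm009.

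\bibitem[FLM08]{FLM08} D.~Feyel, A.~de La Pradelle and G.~Mokobodzki, \emph{A non-commutative sewing lemma}, Electron. Commun. Probab. \textbf{13} (2008), 24--34.

\bibitem[FO09]{FO09} P.~K. Friz and H.~Oberhauser, \emph{Rough path limits of the Wong--Zakai type with a modified drift term}, J. Funct. Anal. \textbf{256} (2009), 3236--3256.

\bibitem[FP18]{FP18} P.~K. Friz and D.~J. Pr\"omel, \emph{Rough path metrics on a Besov--Nikolskii-type scale}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8521--8550.

\bibitem[FS22]{FS22} P.~K. Friz and B.~Seeger, \emph{Besov rough path analysis} (with an appendix by P.~Zorin-Kranich), J. Differential Equations \textbf{339} (2022), 152--231.

\bibitem[FV10]{FV10} P.~K. Friz and N.~Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem[FZ18]{FZ18} P.~K. Friz and H.~Zhang, \emph{Differential equations driven by rough paths with jumps}, J. Differential Equations \textbf{264} (2018), 6226--6301.

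\bibitem[Gup26]{Gup26} A.~Gupta, \emph{A direct approach to rough paths in time-weighted Besov spaces}, arXiv:2609.28548 (2026).

\bibitem[H\'el02]{Hel02} F.~H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem[LPT20]{LPT20} C.~Liu, D.~J. Pr\"omel and J.~Teichmann, \emph{Characterization of nonlinear Besov spaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 529--550.

\bibitem[LPT21]{LPT21} C.~Liu, D.~J. Pr\"omel and J.~Teichmann, \emph{On Sobolev rough paths}, J. Math. Anal. Appl. \textbf{497} (2021), 124876.

\bibitem[Lyo98]{Lyo98} T.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoam. \textbf{14} (1998), 215--310.

\bibitem[PT16]{PT16} D.~J. Pr\"omel and M.~Trabs, \emph{Rough differential equations driven by signals in Besov spaces}, J. Differential Equations \textbf{260} (2016), 5202--5249.

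\bibitem[Reu93]{Reu93} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Sch10]{Sch10} A.~Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 503--515.

\bibitem[Sim90]{Sim90} J.~Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. \textbf{157} (1990), 117--148.

\bibitem[Sus73]{Sus73} H.~J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\end{thebibliography}

\end{document}
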